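\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\begin{abstract}
Faes proved that the cokernel of the Johnson homomorphism of degree $2k$ has $2$-torsion
when the genus is at least $k+2$. We give a short proof of this theorem, in which the
obstruction is a count modulo $2$ of the double points of a single curve. The proof works
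for every $k\geq 1$ and every genus $g\geq 2$, and this bound is optimal.
\end{abstract}

\title{Double points and torsion in the Johnson cokernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

The Johnson homomorphisms identify the successive quotients of the Johnson filtration of a
mapping class group with groups of derivations of a free Lie ring. It can happen that a
derivation does not come from a mapping class although one of its multiples does. Faes
\cite{Fa25} showed that this occurs in every even degree. We explain here how to see it by
counting double points.

Let $\Sigma$ be a compact connected oriented surface of genus $g$ with one boundary
component, and let $\calM$ be its mapping class group. Let $\pi$ be the fundamental group of
$\Sigma$, based on the boundary, and let $H=H_1(\Sigma;\Z)$, with intersection form $\omega$.
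We fix a standard basis $\alpha_1,\beta_1,\dots,\alpha_g,\beta_g$ of $\pi$, whose homology
classes $a_i,b_i$ satisfy $\omega(a_i,b_i)=1$. Our commutators are $[x,y]=xyx^{-1}y^{-1}$,
and $\pi=\Gamma_1\supset\Gamma_2\supset\cdots$ is the lower central series. The quotients
$\calL_n(H)=\Gamma_n/\Gamma_{n+1}$ form the free Lie ring $\calL(H)$ on $H$. The derivations
of $\calL(H)$ that raise degrees by $n$ and kill $\Omega=\sum_i[a_i,b_i]$ form a group
$D_n(H)$. Finally, $J_n\subset\calM$ is the kernel of the action on $\pi/\Gamma_{n+1}$, and
$\tau_n\colon J_n\to D_n(H)$ is the $n$-th Johnson homomorphism. Our main result is the
following.

\begin{thmA}
For all $k\geq 1$ and all $g\geq 2$, the group $D_{2k}(H)/\im(\tau_{2k})$ contains an
element of order $2$.
\end{thmA}

For $g\geq k+2$, this is \cite[Theorem A]{Fa25}. The statement is false for $g=1$
(Remark~\ref{rem:genusone}). About $\tau$, the proof needs only the following basic facts,
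due to Johnson \cite{Jo} and Morita \cite{Mo93}.
\begin{itemize}
\item The homomorphism $\tau_n$ has kernel $J_{n+1}$, and the derivation $\tau_n(f)$ sends
the homology class of $x\in\pi$ to the class of $f(x)x^{-1}$ in $\calL_{n+1}(H)$.
\item If $\delta\in\im(\tau_n)$ and $\delta'\in\im(\tau_{n'})$, then
$[\delta,\delta']\in\im(\tau_{n+n'})$.
\item The subgroup $\im(\tau_n)$ is stable under the action of $\Sp(H)$ by conjugation.
\end{itemize}

Let us recall what was known. In degree $2$ the cokernel consists of $2$-torsion; it was
computed by Morita \cite{Mo89} and Yokomizo \cite{Yo}, and described by a trace in
\cite{Fa23}. In degree $3$ it is torsion-free for $g\geq 6$, by Faes and Riba \cite{FR}. For
general even degree, the only proof of the existence of torsion that we know is that of
\cite{Fa25}; see also the survey \cite{Ku}. That proof lifts a derivation to an automorphism
of $\pi$, using a theorem of Satoh and Darn\'e. The failure of the lift to fix the boundary
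defines a trace $\overline{\operatorname{Tr}}$ with values in a quotient of the space of
cyclic words. This trace is then computed with a symplectic expansion, a vanishing theorem
of Massuyeau and Sakasai that rests on Whitehead groups, and a calculus of tree diagrams.
More recently, Faes, Massuyeau and Sato \cite{FMS} used the LMO functor to obtain congruences
involving the Johnson homomorphisms and a non-commutative Reidemeister torsion.

We use none of these tools, and we do not reconstruct $\overline{\operatorname{Tr}}$. Its role
in the proof of Theorem A is taken by a statement about the image of one generator.

\begin{thmB}
Let $g\geq 2$ and $m\geq 1$. No $f\in J_m$ satisfies $\tau_m(f)(b_2)=\ad_{a_1}^m(a_2)$.
\end{thmB}

The idea is to attach to a loop $x$ a polynomial $\mu(x)\in\F_2[t^{\pm1}]$ that counts its
double points and is preserved by $J_1$. Modulo $(1+t)^{m+1}$, it depends only on the class
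of $x$ modulo $\Gamma_{m+2}$, and a mapping class as in Theorem B would change $\mu(\beta_2)$
by $(1+t)^m$. For $m=2k$, there is a derivation $d_k\in D_{2k}(H)$ with the forbidden value
on $b_2$, and commutators of Dehn twists realize $2^kd_k$. This gives Theorem A.

Several ingredients are not ours. The polynomial $\mu$ and its companion $\lambda$ are
one-variable reductions modulo $2$ of operations of Turaev \cite{Tu}, and similar counts are
used for virtual knots \cite{He,CG}. The idea that self-intersections constrain the Johnson
image is due to Kawazumi and Kuno \cite{KK}, who work over the rationals; the last remark of
\cite{Fa25} asks how the torsion obstructions relate to theirs. Like the examples of
\cite{Fa25}, the derivation $d_k$ is half of a symmetric tree, and we follow that paper in
realizing a multiple of it as an iterated bracket. Rationally, $d_k$ lies in the component
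$[2k,2]$ that Asada and Nakamura \cite{AN} found in the Johnson image. Our use of separating
twists in degree $2$ goes back to \cite{Mo89}.

Section~\ref{sec:turaev} defines $\mu$ and $\lambda$ and proves their formal properties.
Theorem B is proved in Section~\ref{sec:obstruction}, and Theorem A in
Section~\ref{sec:torsion}. Section~\ref{sec:complements} contains complements that these
proofs do not use. We assume $g\geq 2$ unless otherwise stated.

\section{About Turaev's intersection operations}\label{sec:turaev}

Draw $\Sigma$ as a square with $g$ consecutive pairs of interlaced bands attached to its top
side, so that $\alpha_i$ and $\beta_i$ run through the two bands of the $i$-th pair. The base
point lies on the bottom side $E$. By a \emph{path} we mean an immersion
$x\colon[0,1]\to\Sigma$ that meets $\partial\Sigma$ only at its ends, and has both ends on
$E$, with $x(0)$ to the left of $x(1)$. All paths are taken in general position. Since $E$ is
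contractible, a path represents an element of $\pi$, and every element is so represented. We
write $x_{[r,s]}$ for the restriction of $x$ to $[r,s]$.

Let $\phi\colon H\to\Z$ be the coordinate of $a_1$ in the basis $(a_i,b_i)$. We apply $\phi$
and $\omega$ to loops through their homology classes. Put
\[
R=\F_2[t^{\pm1}],\qquad I=(1+t)R,
\]
and let $z\mapsto\overline z$ be the involution of $R$ that sends $t$ to $t^{-1}$.

\begin{definition}
For a path $x$, set
\[
\mu(x)=\sum_{r<s,\ x(r)=x(s)}\bigl(1+t^{\phi(x_{[r,s]})}\bigr)\in I.
\]
For paths $x,y$ such that both ends of $x$ are to the left of both ends of $y$, set
\[
\lambda(x,y)=\sum_{x(r)=y(s)}t^{\phi(x_{[r,1]}\,y_{[0,s]})}\in R,
\]
where the loop $x_{[r,1]}\,y_{[0,s]}$ goes from $x(1)$ to $y(0)$ along $E$.
\end{definition}

Setting $t=1$ in $\lambda(x,y)$ counts the crossings of $x$ with $y$, and so gives
$\omega(x,y)$ modulo $2$. The next proposition is a reduction of Turaev's formulas \cite{Tu};
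we include its proof.

\begin{proposition}\label{prop:rules}
The values $\mu(x)$ and $\lambda(x,y)$ depend only on the classes of $x$ and $y$ in $\pi$.
We have $\mu(f(x))=\mu(x)$ for all $f\in J_1$. Moreover, for $x,y,z\in\pi$, the following hold
in $R$:
\begin{gather}
\mu(xy)=\mu(x)+\mu(y)+\lambda(x,y)+\omega(x,y),\label{eq:mu}\\
\lambda(x,yz)=\lambda(x,y)+t^{\phi(y)}\lambda(x,z),\qquad
\lambda(yz,x)=t^{\phi(z)}\lambda(y,x)+\lambda(z,x),\label{eq:fox}\\
\lambda(y,x)=t^{\phi(x)}\,\overline{\lambda(x,y)}\qquad\text{if }\phi(y)=0.\label{eq:sym}
\end{gather}
\end{proposition}

\begin{proof}
A generic homotopy that keeps the ends in order on $E$ is a sequence of isotopies and of three
local moves (see \cite[\S 2.2]{KK}). The first creates or removes a small kink; this
contributes $1+t^0=0$ to $\mu$ and does not affect $\lambda$. The second creates or removes a
bigon; its two vertices have the same exponent, so they cancel. The third pushes a strand
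across a double point and changes no exponent. Hence $\mu$ and $\lambda$ are well defined. An
element of $J_1$ is represented by a diffeomorphism that fixes $E$ and acts trivially on $H$.
It preserves double points and their exponents, and hence $\mu$.

To represent $xy$, place the ends of $x$ to the left of those of $y$, and join $x(1)$ to $y(0)$
by an arc running just above $E$. The double points of the result are those of $x$, those of
$y$, and the crossings of $x$ with $y$. The latter contribute $\lambda(x,y)+\omega(x,y)$, which
proves \eqref{eq:mu}. Likewise, a crossing of $x$ with $yz$ lies either on $y$ or on $z$, and
in the second case its exponent is increased by $\phi(y)$. This gives the first half of
\eqref{eq:fox}, and the second half is symmetric.

For \eqref{eq:sym}, start with the ends of $x$ to the left of those of $y$. At a crossing
$x(r)=y(s)$ we have
\[
\phi(x_{[r,1]}\,y_{[0,s]})+\phi(y_{[s,1]}\,x_{[0,r]})=\phi(x)+\phi(y)=\phi(x).
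\]
To compute $\lambda(y,x)$, drag both ends of $y$ along $E$ past both ends of $x$. By the
equality above, the old crossings contribute $t^{\phi(x)}\overline{\lambda(x,y)}$. There are
two new crossings near each end of $x$. Their exponents differ by $\phi(y)=0$, so they cancel.
\end{proof}

Apply $\lambda(x,\cdot)$ and $\mu$ to both sides of the identity $yz=[y,z]\cdot zy$. By
\eqref{eq:fox} and \eqref{eq:mu}, and since $[y,z]$ is null-homologous, we obtain
\begin{align}
\lambda(x,[y,z])&=(1+t^{\phi(z)})\,\lambda(x,y)+(1+t^{\phi(y)})\,\lambda(x,z),
\label{eq:lambdacomm}\\
\mu([y,z])&=\lambda(y,z)+\lambda(z,y)+\lambda([y,z],zy).\label{eq:mucomm}
\end{align}
We shall also need three values:
\begin{equation}\label{eq:values}
\lambda(\alpha_1,\alpha_2)=0,\qquad\lambda(\alpha_2,\alpha_2)=0,\qquad
\lambda(\beta_2,\alpha_2)=1.
\end{equation}
The first holds because $\alpha_1$ can be drawn entirely to the left of $\alpha_2$. For the
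other two, the paths avoid the first pair of bands, so every exponent is $0$ and $\lambda$ is
the intersection number modulo $2$.

\section{The obstruction}\label{sec:obstruction}

We first compare the lower central series of $\pi$ with the powers of $I$.

\begin{lemma}\label{lem:depth}
Let $n\geq 1$, $x\in\pi$ and $w\in\Gamma_{n+1}$. Then
\begin{enumerate}
\item[(a)] $\lambda(x,w)\in I^n$, and $\lambda(w,x)\equiv\lambda(x,w)\bmod I^{n+1}$;
\item[(b)] $\mu(xw)\equiv\mu(x)\bmod I^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\Gamma_{n+1}$ is generated by the commutators $[y,z]$ with $y\in\pi$ and
$z\in\Gamma_n$.

(a) By \eqref{eq:fox}, the map $\lambda(x,\cdot)$ is a homomorphism on $\Gamma_2$, so for the
first claim we may take $w=[y,z]$. If $n=1$, the claim follows from \eqref{eq:lambdacomm}. If
$n\geq 2$, then $\phi(z)=0$, and \eqref{eq:lambdacomm} gives
$\lambda(x,w)=(1+t^{\phi(y)})\lambda(x,z)$, which lies in $I^n$ by induction. The involution
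and multiplication by $t$ induce automorphisms of $I^n/I^{n+1}$. This group has order $2$, so
both act trivially, and the second claim follows from \eqref{eq:sym}.

(b) The case $n=1$ is clear, since $\mu$ takes values in $I$. Let $n\geq 2$. By \eqref{eq:mu}
and (a), we have $\mu(xw)\equiv\mu(x)+\mu(w)\bmod I^n$. In particular $\mu$ induces a
homomorphism $\Gamma_{n+1}\to R/I^n$, and it suffices to show that it kills $w=[y,z]$. Use
\eqref{eq:mucomm}. The sum $\lambda(y,z)+\lambda(z,y)$ lies in $I^n$ by (a) applied to
$z\in\Gamma_n$, and $\lambda(w,zy)$ lies in $I^n$ by (a) applied to $w$.
\end{proof}

Define $w_0=\alpha_2$ and $w_{j+1}=[\alpha_1,w_j]$. Then $w_m\in\Gamma_{m+1}$ represents
$\ad_{a_1}^m(a_2)$.

\begin{lemma}\label{lem:value}
For $m\geq 1$, we have $\mu(\beta_2w_m)=\mu(\beta_2)+(1+t)^m$.
\end{lemma}

\begin{proof}
Since $\phi(\alpha_1)=1$ and $\phi(w_j)=0$, formula \eqref{eq:lambdacomm} gives
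\[
\lambda(x,w_j)=(1+t)^j\lambda(x,\alpha_2)\qquad(x\in\pi,\ j\geq 0).
\]
If $x$ lies in the subgroup generated by $\alpha_1$ and $\alpha_2$, this vanishes by
\eqref{eq:values} and \eqref{eq:fox}, and so does $\lambda(w_j,x)$ by \eqref{eq:sym}. Thus all
three terms on the right of \eqref{eq:mucomm} vanish for $y=\alpha_1$ and $z=w_{m-1}$, and
$\mu(w_m)=0$. On the other hand, $\lambda(\beta_2,w_m)=(1+t)^m$ by \eqref{eq:values}, and
$\omega(\beta_2,w_m)=0$. The result follows from \eqref{eq:mu}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose that such an $f$ exists. Then $f(\beta_2)\equiv w_m\beta_2\equiv\beta_2w_m$ modulo
$\Gamma_{m+2}$. By Proposition~\ref{prop:rules}, Lemma~\ref{lem:depth}(b) and
Lemma~\ref{lem:value},
\[
\mu(\beta_2)=\mu(f(\beta_2))\equiv\mu(\beta_2w_m)=\mu(\beta_2)+(1+t)^m \mod I^{m+1}.
\]
This is impossible, since $(1+t)^m\notin I^{m+1}$.
\end{proof}

\section{Torsion in the even-degree cokernels}\label{sec:torsion}

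Write $a=a_1$, $b=b_1$ and $\partial=\ad_a$, and let $W\subset H$ be spanned by the $a_i$ and
$b_i$ with $i\geq 2$.

\subsection{A family of derivations}

\begin{definition}
Let $n\geq 1$ and $A\in\End(W)$. A derivation $\delta\in D_n(H)$ has \emph{type $(n,A)$} if
$\delta(a)=0$ and $\delta(h)=\partial^n(Ah)$ for all $h\in W$.
\end{definition}

\begin{lemma}\label{lem:type}
There is at most one derivation of each type. If $\delta$ and $\delta'$ have types $(n,A)$ and
$(n',A')$, then $[\delta,\delta']$ has type $(n+n',[A,A'])$.
\end{lemma}

\begin{proof}
The difference $\epsilon$ of two derivations of the same type kills $a$, $W$ and $\Omega$, so
$[a,\epsilon(b)]=0$. In the tensor algebra on $H$, only polynomials in $a$ commute with $a$,
and none of them is a non-zero Lie element of degree at least $2$. Hence $\epsilon(b)=0$ and
$\epsilon=0$. For the second claim, $\delta$ and $\delta'$ commute with $\partial$ because they
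kill $a$. Therefore $[\delta,\delta'](h)=\partial^{n+n'}(AA'h-A'Ah)$ for $h\in W$.
\end{proof}

Let $N\in\End(W)$ send $b_2$ to $a_2$ and kill the other basis vectors. Put
$u_i=\partial^i(a_2)$. For $k\geq 1$, define a derivation $d_k$ by
\[
d_k(b_2)=u_{2k},\qquad d_k(b)=\sum_{i=0}^{k-1}(-1)^{i+1}[u_i,u_{2k-1-i}],
\]
and by $0$ on the other basis vectors of $H$. Since
$\partial[u_i,u_j]=[u_{i+1},u_j]+[u_i,u_{j+1}]$ and $[u_k,u_k]=0$, the sum
$\partial(d_k(b))$ telescopes to $-[u_0,u_{2k}]$. So
\[
d_k(\Omega)=[a,d_k(b)]+[a_2,d_k(b_2)]=0.
\]
Thus $d_k$ belongs to $D_{2k}(H)$, and it has type $(2k,N)$.

\subsection{Separating twists, and the proof of Theorem A}

For $v,v'\in W$, define $\sigma_{v,v'}\in\End(W)$ by
$\sigma_{v,v'}(h)=\omega(h,v)v'+\omega(h,v')v$.

\begin{lemma}\label{lem:twist}
For all $v,v'\in W$, the image of $\tau_2$ contains a derivation of type $(2,\sigma_{v,v'})$.
\end{lemma}

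\begin{proof}
The Dehn twist about the boundary of the first handle conjugates $\alpha_1$ and $\beta_1$ by an
element of $\Gamma_2$ of class $\pm[a,b]$, and fixes the other generators. So $\im(\tau_2)$
contains the derivation that equals $\ad_{[a,b]}$ on $a$ and $b$ and kills $W$. The group
$\Sp(H)$ acts transitively on pairs $x,y\in H$ with $\omega(x,y)=1$. For each such pair,
$\im(\tau_2)$ therefore contains the derivation
\[
S_{x,y}(h)=\bigl[[x,y],\,\omega(h,y)x+\omega(x,h)y\bigr]\qquad(h\in H).
\]
Take $x=a$ and $h\in\Z a\oplus W$. Then $S_{a,y}(h)=-\omega(h,y)\,\partial^2(y)$, which is
quadratic in $y$. Consequently
\[
\bigl(S_{a,b+v}+S_{a,b+v'}-S_{a,b+v+v'}-S_{a,b}\bigr)(h)
=\omega(h,v)\,\partial^2(v')+\omega(h,v')\,\partial^2(v).
\]
The right side is $0$ for $h=a$, and is $\partial^2(\sigma_{v,v'}h)$ for $h\in W$.
\end{proof}

\begin{proof}[Proof of Theorem A]
We have $\sigma_{a_2,a_2}=-2N$. The endomorphism $K=\sigma_{a_2,b_2}$ sends $a_2$ to $a_2$ and
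$b_2$ to $-b_2$, and kills the other basis vectors, so $[K,N]=2N$. By Lemma~\ref{lem:twist},
$\im(\tau_2)$ contains derivations of types $(2,2N)$ and $(2,K)$. Bracket the first one $k-1$
times with the second. By Lemma~\ref{lem:type}, the result has type $(2k,2^kN)$, and so it
equals $2^kd_k$. Thus $2^kd_k\in\im(\tau_{2k})$.

However, $d_k(b_2)=\ad_{a_1}^{2k}(a_2)$, so $d_k\notin\im(\tau_{2k})$ by Theorem B. The class
of $d_k$ in the cokernel therefore has order $2^j$ for some $j\geq 1$, and the class of
$2^{j-1}d_k$ has order $2$.
\end{proof}

\section{About the order of the torsion class, and the genus bound}\label{sec:complements}

With one more handle, the same computations give a more precise statement.

\begin{proposition}
For $k\geq 1$ and $g\geq 3$, the class of $d_k$ has order $2$ and generates a direct summand of
$D_{2k}(H)/\im(\tau_{2k})$.
\end{proposition}

\begin{proof}
Put $X=\sigma_{a_2,a_3}$, $Y=\sigma_{a_2,b_3}$ and $K'=\sigma_{a_3,b_3}$. Evaluating on the
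basis gives $[K',X]=X$ and $[X,Y]=2N$. By Lemmas~\ref{lem:type} and~\ref{lem:twist}, the
Johnson image contains a derivation of type $(2j,X)$ for every $j\geq 1$, and hence one of type
$(2j+2,2N)$. We have already obtained the type $(2,2N)$. So $2d_k\in\im(\tau_{2k})$ for all
$k\geq 1$.

Let $m=2k$. For $w\in\Gamma_{m+1}$, let $\chi(w)\in I^m/I^{m+1}\cong\Z/2$ be the class of
\[
\mu(\beta_2w)+\mu(\beta_2)=\mu(w)+\lambda(\beta_2,w).
\]
By Lemma~\ref{lem:depth}(b), this is well defined and depends only on the class of $w$ in
$\calL_{m+1}(H)$. By Lemma~\ref{lem:depth}(a), $\lambda(w,\cdot)$ takes values in $I^m$, so by
\eqref{eq:lambdacomm} it maps $\Gamma_2$ into $I^{m+1}$. It then follows from \eqref{eq:mu} and
\eqref{eq:fox} that $\chi$ is additive. The homomorphism
\[
D_m(H)\longrightarrow\Z/2,\qquad\delta\longmapsto\chi(\delta(b_2)),
\]
vanishes on $\im(\tau_m)$ because $J_1$ preserves $\mu$, and is non-zero on $d_k$ by
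Lemma~\ref{lem:value}. It provides the splitting.
\end{proof}

\begin{remark}\label{rem:genusone}
For $g=1$, the group $J_1$ is generated by the twist about the boundary (see
\cite[\S 3.6]{FM}). This twist lies in $J_2$, and its image $\pm\ad_{[a,b]}$ is a primitive
element of the free abelian group $D_2(H)$. Hence $J_3$ is trivial, and every Johnson cokernel
is torsion-free. The bound $g\geq 2$ in Theorem A is therefore optimal.
\end{remark}

\begin{remark}
For $g=2$ we have only shown that the order of the class of $d_k$ is one of $2,4,\dots,2^k$. We
have also not compared $\chi$ with the trace $\overline{\operatorname{Tr}}$ of \cite{Fa25}.
\end{remark}

\end{document}
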